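\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Pp}{\mathcal{P}}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Uniqueness and stability of the FHN pulse]{Uniqueness and Stability of the Fast Pulse of the FitzHugh-Nagumo Equations for an Explicit Range of the Small Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{footnotesize}
\textbf{Abstract.}
The fast pulse of the FitzHugh-Nagumo equations is known to be stable when the ratio of time scales $\epsilon$ is below an unspecified bound, and, by a computer-assisted proof, at one parameter set with $\epsilon=0.01$. We prove that it exists, is unique among fast single pulses, and is nonlinearly stable on an explicit interval $\epsilon\in(0,\epsilon_0(a)]$, for every threshold $a\in(0,1/2)$. For $a=0.1$ the interval contains the range $(0,0.0015]$ in which Czechowski and Zgliczy\'nski proved the existence of periodic waves. No computer is used. We show that, for any value of $\epsilon$, a pulse is stable once a scalar quadratic form is positive. Positivity is then derived from an exact supersolution of the linearized voltage equation. The same supersolution gives a Lyapunov function for the return to rest.

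\medskip
\textbf{Key words.} fast-slow system, traveling pulse, nonlinear stability, FitzHugh-Nagumo model, exponential weights

\textbf{AMS subject classifications.} 35B35, 35C07, 34C37, 34E13
\end{footnotesize}

\section{Introduction}

\subsection{The FitzHugh-Nagumo equations}
We study the model of nerve conduction \cite{FitzHugh,Nagumo}
\begin{equation}\label{pde}
u_t=u_{xx}+f(u)-w,\qquad w_t=\epsilon(u-\gamma w),\qquad f(u)=u(u-a)(1-u).
\end{equation}
A solution that depends only on $\xi=x+ct$, $c>0$, satisfies
\begin{equation}\label{ode}
u'=v,\qquad v'=cv-f(u)+w,\qquad w'=\delta(u-\gamma w),\qquad \delta:=\epsilon/c .
\end{equation}
A \emph{pulse} is an orbit of \eqref{ode} homoclinic to the origin. We call it \emph{stable} if there are $C,\eta,d_0>0$ with the following property. Every solution of \eqref{pde} with bounded, uniformly continuous initial data at distance $d\le d_0$ from the pulse stays within $Cde^{-\eta t}$ of a translate of the pulse by at most $Cd$. Distances are taken in the supremum norm.

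For $0<a<1/2$ and sufficiently small $\epsilon$ there is a fast pulse, with speed close to $(1-2a)/\sqrt2$ \cite{Hastings76,Carpenter,JKL}. Jones \cite{Jones} and Yanagida \cite{Yanagida} proved that it is stable, and Carter, de Rijk and Sandstede \cite{CRS} extended this to pulses with oscillatory tails. These stability proofs pass to the limit $\epsilon\to0$, so they do not cover any given value of $\epsilon$. Arioli and Koch \cite{AK} proved existence and stability at $\epsilon=0.01$ with a computer. Such a computation cannot be continued down to $\epsilon=0$, where the width of the pulse becomes infinite.

Czechowski and Zgliczy\'nski \cite{CZ} joined the two regimes for the existence of periodic waves. They treated $a=0.1$, $\gamma=1$ and all $\epsilon\in(0,0.0015]$; their diffusion coefficient is removed by rescaling $x$. They asked for the homoclinic orbit, and for uniqueness and stability of the waves, in explicit ranges of this kind. Existence of the homoclinic orbit in an explicit range was then verified by Czechowski \cite{Cz} and by Matsue \cite{Matsue}, the latter for $a=0.3$, $\gamma=10$ and $\epsilon\le5\times10^{-5}$. To our knowledge, uniqueness and stability have not been proved on any explicit interval $(0,\epsilon_0]$.

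We settle these questions for the pulse under the assumption
\begin{equation}\label{H}
0<a<\tfrac12,\qquad 0<\gamma\le1,\qquad 0<\epsilon\le0.003\,\min\{1,10a\}\,(1-2a)^3 .
\end{equation}
For $a=0.1$ this allows all $\epsilon\le 0.001536$, hence the whole range of \cite{CZ}.

A uniqueness statement has to exclude the slow pulse and the multiple pulses \cite{Hastings82}. We say that a pulse is \emph{single} if it has one upstroke, in the sense that at a fixed $x$ the inequality
\[
u_t+\epsilon\gamma u>\frac{\epsilon}{2+2a}
\]
holds on exactly one interval of time. The classical fast pulse is single, see Remark~\ref{rem:single}. Our main results are the following.

\begin{thm}\label{main1}
Assume \eqref{H}. Up to translation, \eqref{pde} has exactly one single pulse with speed $c\ge\frac35(1-2a)$. Its speed is less than $(1-2a)/\sqrt2$.
\end{thm}

\begin{thm}\label{main2}
Assume \eqref{H}. Every single pulse with speed $c\ge\frac35(1-2a)$ is stable.
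\end{thm}

\begin{thm}\label{main3}
Let $f$ be any smooth function with $f(0)=0>f'(0)$, let $\epsilon,\gamma>0$ be arbitrary, and let $(u,v,w)$ be a pulse with speed $c>0$. Put
\[
\rho=e^{-c\xi},\qquad \kappa=\frac{c^2}2+\epsilon\gamma,\qquad J=\int_\rr\rho\,vw' .
\]
Then $J>0$. The pulse is stable if
\begin{equation}\label{Q}
Q[p]:=\int_\rr\rho\left(p'^2-f'(u)p^2\right)+\frac{\kappa^2}{J}\Big(\int_\rr\rho\,pv\Big)^2>0
\end{equation}
for all real $p\neq0$ with $\int\rho(p^2+p'^2)<\infty$.
\end{thm}

Theorem~\ref{main3} contains no small parameter. It replaces a non-selfadjoint eigenvalue problem for a system by a positivity test for a scalar Schr\"odinger operator plus a term of rank one.

\subsection{Outline of the proofs of Theorems~\ref{main2}, \ref{main3}}
The weight $\rho$ makes the linearized voltage equation symmetric. This device is classical for scalar fronts \cite{Sattinger,FM}, and Chen and Choi \cite{CC} used it to construct pulses when $w$ also diffuses. In \eqref{pde} the same weight turns the transport of $w$ into damping at rate $c^2/2$. Condition \eqref{Q} says that the linearization is dissipative on the orthogonal complement of the translation mode. It resembles the criterion of Vakhitov and Kolokolov \cite{VK} for solitary waves.

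The difficulty in checking \eqref{Q} is at the back of the pulse, where the margin of positivity vanishes as $\epsilon\to0$. We avoid approximating the back. Along every solution of \eqref{ode}, a certain affine function $y$ of $u$ and $v$ satisfies
\[
-y''+cy'-f'(u)y=\delta P(u),
\]
where $P$ is a polynomial, positive for $u\le1$. Behind the upstroke of a single pulse $y$ is positive, so it is an exact positive supersolution there. Rough estimates then suffice for the front and for the width of the pulse.

\subsection{Outline of the proof of Theorem~\ref{main1}}
We shoot in $c$, as Hastings did \cite{Hastings76}, and classify the unstable manifold of the origin by the zeros of $y$. A Lyapunov function on the region $y>0$ shows that the orbits separating the two open classes are pulses. Uniqueness is deduced from stability. By a relation due to Evans \cite{Evans}, all stable pulses are crossed in the same direction as $c$ increases, and this leaves room for only one.

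\subsection{Organization of the paper}
Section~\ref{sec:crit} proves Theorem~\ref{main3} and recalls the relation of Evans. Section~\ref{sec:y} introduces the supersolution and the Lyapunov function. Neither section assumes that $\epsilon$ is small. Section~\ref{sec:proofs} contains the explicit estimates and the proofs of Theorems~\ref{main1} and~\ref{main2}.

\section{A stability criterion}\label{sec:crit}

\subsection{Notation and basic facts}
In this section $f$ is as in Theorem~\ref{main3} and $a=-f'(0)$. Integrals without limits are over $\rr$. The linearization at a pulse, in the moving frame, is
\[
L(p,r)=\big(p''-cp'+f'(u)p-r,\ -cr'+\epsilon p-\epsilon\gamma r\big).
\]
It annihilates $\Phi=(v,w')$. The spatial exponents of $L-\lambda$ at the rest state are the roots $\nu$ of
\begin{equation}\label{char}
\nu^2-c\nu-a-\lambda=\frac{\epsilon}{c\nu+\lambda+\epsilon\gamma}.
\end{equation}
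The two sides have real parts of opposite signs if $\re\nu=0$ and $\re\lambda>-\min\{a,\epsilon\gamma\}$. The same is true if $0\le\re\nu\le c$ and $\re\lambda\ge0$. By continuation from large $\lambda$, for $\re\lambda\ge0$ one root $\nu(\lambda)$ has real part greater than $c$ and the other two have negative real parts.

In particular the origin of \eqref{ode} is a saddle with one unstable eigenvalue $\nu_+=\nu(0)>c$. Its eigenvector is $\mathbf e=(1,\nu_+,\delta/(\nu_++\delta\gamma))$. We denote by $\Gamma_c$ the branch of the unstable manifold that leaves in the direction of $\mathbf e$.

We use two standard results, see \cite{Evans}, and also \cite{GLS} for the first and \cite{Sandstede} for the second.
\begin{itemize}
\item[(E1)] If $0$ is an algebraically simple eigenvalue of $L$ and the rest of the spectrum lies in $\re\lambda\le-\eta$ for some $\eta>0$, then the pulse is stable.
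\item[(E2)] Let $(p_\lambda,r_\lambda)$ solve $(L-\lambda)(p,r)=0$ and decay at $-\infty$, with $p_\lambda\sim e^{\nu(\lambda)\xi}$. The Evans function $\mathcal E(\lambda)=\lim_{\xi\to\infty}e^{-\nu(\lambda)\xi}p_\lambda(\xi)$ is analytic near $[0,\infty)$, is real there, and is positive for large $\lambda$. Its zeros are the eigenvalues of $L$, counted with algebraic multiplicity.
\end{itemize}

\subsection{Positivity implies stability}
\begin{proof}[Proof of Theorem~\ref{main3}]
Multiply $w''=\delta v-\delta\gamma w'$ by $\rho w'$ and integrate. This gives
\begin{equation}\label{J}
J=\frac\kappa\epsilon\int\rho\,w'^2>0 .
\end{equation}
Use the inner product $\langle(p,r),(p_1,r_1)\rangle=\int\rho\,(p\bar p_1+\epsilon^{-1}r\bar r_1)$. Eigenfunctions and generalized eigenfunctions with $\re\lambda\ge0$ are $O(e^{c\xi})$ at $-\infty$, together with their derivatives. So we may integrate by parts for any linear combination $X=(p,r)$ of them. The coupling terms cancel, and
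\[
-\re\langle LX,X\rangle=\int\rho\left(|p'|^2-f'(u)|p|^2\right)+\frac\kappa\epsilon\int\rho|r|^2 .
\]
If $X\perp\Phi$, then by \eqref{J}
\[
\Big|\int\rho\,pv\Big|^2=\frac1{\epsilon^2}\Big|\int\rho\,rw'\Big|^2\le\frac{J}{\kappa\epsilon}\int\rho|r|^2 .
\]
Hence $-\re\langle LX,X\rangle\ge Q[\re p]+Q[\operatorname{Im}p]$. The case $p=0$ is immediate, so
\begin{equation}\label{diss}
\re\langle LX,X\rangle<0\qquad\text{if }X\perp\Phi,\ X\ne0 .
\end{equation}

Suppose that $\re\lambda\ge0$ and $(L-\lambda)X$ is a multiple of $\Phi$. The component $X_1$ of $X$ orthogonal to $\Phi$ has the same property. Thus $\re\langle LX_1,X_1\rangle=\re\lambda\,\langle X_1,X_1\rangle\ge0$, and $X_1=0$ by \eqref{diss}. So $0$ is algebraically simple and is the only eigenvalue with $\re\lambda\ge0$.

In the half-plane $\re\lambda>-\min\{a,\epsilon\gamma\}$, equation \eqref{char} has no imaginary roots. There $L-\lambda$ is Fredholm of index zero and the spectrum is discrete. If $\re\lambda\ge-\epsilon\gamma/2$, an eigenfunction satisfies $\|r\|\le2\|p\|/\gamma$ in the unweighted $L^2$ norm. With $\|p\|=1$ the first equation gives $\re\lambda\le C-\|p'\|^2$ and $|\operatorname{Im}\lambda|\le C+c\|p'\|$. These eigenvalues therefore form a bounded set. So there is a spectral gap, and (E1) applies.
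\end{proof}

\subsection{Stability implies transversality}
The next lemma is due to Evans \cite{Evans}. We recall the proof to fix the sign.

\begin{lem}\label{trans}
Suppose that $\Gamma_{c_*}$ is a pulse satisfying \eqref{Q}. Fix $T$ large, and let $c$ be close to $c_*$. If $c>c_*$, then $\Gamma_c(T)$ lies on the side of the local stable manifold into which $\mathbf e$ points. If $c<c_*$, it lies on the other side.
\end{lem}

\begin{proof}
By the preceding proof and (E2), $\mathcal E'(0)>0$. Translate the pulse so that $p_0=v$, and parametrize $\Gamma_c$ smoothly in $c$. Both $\partial_c(u,w)$ and $\partial_\lambda(p_\lambda,r_\lambda)|_{\lambda=0}$ solve $LX=\Phi$ and decay at $-\infty$. They differ by a multiple of $\Phi$, so
\[
\partial_c\Gamma_{c}(T)|_{c=c_*}=e^{\nu_+T}\big(\mathcal E'(0)\mathbf e+o(1)\big)\qquad(T\to\infty).
\]
The local stable manifold is transversal to $\mathbf e$ and moves with bounded speed as $c$ varies. The claim follows.
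\end{proof}

\section{An exact supersolution}\label{sec:y}

From now on $f$ is the cubic, $0<a<1/2$ and $0<\gamma\le1$. In this section $c,\delta>0$ are arbitrary. We write
\[
b=1-2a,\qquad \theta=\frac1{2+2a},\qquad u_*=\frac12-\frac b6,\qquad B=1-\frac b5,\qquad B'=B-\frac1{20}.
\]
Then $f'(u)=\frac14+\frac{b^2}{12}-3(u-u_*)^2$. In particular $f'<0$ on $[B',\infty)$ and
\begin{equation}\label{m0}
-f'\ge m_0:=0.5-0.1b-0.08b^2\ge0.32\qquad\text{on }[B,\infty).
\end{equation}
We also use $f(u)/u\le1/4$ for $u\ne0$, and $f(u)\le4/27$ for $u\ge-0.1$.

\subsection{Escape sets}
Put
\[
E^+=\{u>B',\ v>0,\ w>f(u)\},\qquad E^-=\{u<0,\ v<0,\ w<f(u)\}.
\]
For $d=w-f(u)$ we have $v'=cv+d$ and $d'=\delta(u-\gamma f(u))-\delta\gamma d-f'(u)v$. So both sets are forward invariant, and $u\to\pm\infty$ in $E^\pm$. A solution with $u>B'$, $v\ge0$ and $w\ge f(u)$ enters $E^+$ at once. The branch of the unstable manifold opposite to $\Gamma_c$ lies in $E^-$. Hence a pulse with speed $c$ must coincide with $\Gamma_c$.

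We will use repeatedly that
\begin{equation}\label{nolimit}
\text{on no solution does $u$ tend to a positive finite limit as $\xi\to\infty$.}
\end{equation}
Indeed, if $u\to u_\infty>0$, then $w\to u_\infty/\gamma>f(u_\infty)$. So $(v-cu)'$ has a positive limit and $v\to\infty$, which is absurd.

\subsection{The supersolution}
Along a solution of \eqref{ode} define
\[
M=-\partial_\xi^2+c\,\partial_\xi-f'(u),\qquad y=\delta(\theta-\gamma u)-v .
\]
A pulse is single exactly when $\{y<0\}$ is an interval. Note that $y>0$ near the origin and in $E^-$.

We have $M1=-f'(u)$, $Mu=f(u)-uf'(u)-w$ and $Mv=-w'$. In the combination $y$ the terms with $w$ cancel, and we obtain
\begin{equation}\label{My}
My=\delta P(u),\qquad P(u)=\theta(a+3u^2)+\gamma u^2(1+a-2u).
\end{equation}
We also record
\begin{equation}\label{Pid}
P(u)+(\theta-\gamma u)f'(u)=u-\gamma f(u),\qquad y'=f(u)-w-(c+\delta\gamma)v,
\end{equation}
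and
\begin{equation}\label{Ppos}
P\ge\theta a\ \text{ for }u\le\max\{1,\theta/\gamma\},\qquad P\ge\tfrac12\ \text{ on }[\tfrac34,1].
\end{equation}
The first bound follows from $3\theta\ge1$ when $u\le1$, and from $2\gamma u\le3\theta$ when $u\le\theta/\gamma$. For the second it suffices to take $\gamma=1$. Then $P$ is concave on $[\frac34,1]$, $P(\frac34)\ge\frac9{16}(\sqrt6-\frac32)>\frac12$ and $P(1)=\frac12+\frac{a^2}{1+a}$.

\begin{lem}\label{zeros}
Suppose that on $[\tau_1,\tau_2]$ we have $0<u\le1$, and that at each point $v\le0$ or $f'(u)\le0$. Then $y''<0$ wherever $y\le0$ and $y'=0$. If moreover $y(\tau_2)>0$, then $y'>0$ at every zero of $y$ in $[\tau_1,\tau_2]$.
\end{lem}

\begin{proof}
At a critical point $y''=-f'(u)y-\delta P(u)$. If $y\le0$ and $f'(u)\le0$, this is negative. By \eqref{Pid} it also equals $f'(u)v-\delta(u-\gamma f(u))$, which is negative if $f'(u)>0$ and $v\le0$. After a zero with $y'\le0$, the function $y$ would become negative and have a negative local minimum before $\tau_2$. This has just been excluded.
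\end{proof}

\subsection{A Lyapunov function}
\begin{lem}\label{lyap}
Suppose that $u(\tau)\le1$ and that $y\ge0$ from time $\tau$ on. Then $y>0$ after $\tau$, and the solution either enters $E^-$ or converges to the origin.
\end{lem}

\begin{proof}
Put $Y=Y(u)=\delta(\theta-\gamma u)$. Since $u'\le Y$, we have $u\le\max\{1,\theta/\gamma\}$ and $P(u)>0$. A double zero of $y$ would have $y''<0$, so $y>0$ after $\tau$.

Assume that the solution avoids $E^-$. As $u$ is bounded above, so is $w$. Hence $v\ge0$ whenever $u$ is sufficiently negative. So $u$ and $w$ are bounded. Then $v'=cv+O(1)$, and $v$ is bounded too, since otherwise it would grow exponentially.

By \eqref{nolimit} we cannot have $v<Y\le0$ forever. Once $Y$ is positive it remains so, because $Y'\ge-\delta\gamma Y$. From then on put $z=y'/y$ and
\[
\Lambda=z-c\ln y+\frac{w+\delta\gamma(v-cu)}{\delta\theta}+\int_0^u\frac{\delta P(s)}{Y(s)^2}\,ds .
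\]
We have $(w+\delta\gamma(v-cu))'=\delta(u-\gamma f(u))$ and
\[
z'=-z^2+cz-f'(u)-\frac{\delta P}{y},\qquad \frac1y=\frac1Y+\frac v{Y^2}+\frac{v^2}{Y^2y}.
\]
Together with \eqref{Pid} this gives
\[
\Lambda'=-z^2-\frac{\gamma u\,(u-\gamma f(u))}{\theta(\theta-\gamma u)}-\frac{\delta P\,v^2}{Y^2y}.
\]
The function $z$ is bounded below, since otherwise $z'\le-z^2+cz+O(1)$ would force blow-up. So $\Lambda$ is bounded below. As $u(u-\gamma f(u))\ge\frac34u^2$, we get $\int^\infty u^2<\infty$. Since $u'$ and $u''$ are bounded, $u$ and $v$ tend to $0$, and then so does $w$.
\end{proof}

The function $\Lambda$ is a relative of the first integral at a planar canard point, cf.\ \cite{KS}. It applies equally to monotone and to oscillatory tails.

\section{Proofs of Theorems~\ref{main1} and \ref{main2}}\label{sec:proofs}

\subsection{General remarks}
Assume \eqref{H}. Put $\alpha=\min\{1,10a\}$ and $I=[3b/5,\,b/\sqrt2]$. Since $\alpha b\le0.8$ and $\alpha b^2\le0.64$, for $c\in I$ we have
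\begin{equation}\label{delta}
\delta\le\frac{\alpha b^2}{200},\qquad \delta\le\frac b{250},\qquad\delta\le0.0032 .
\end{equation}
The bound on $\epsilon$ enters only through these inequalities. Unless stated otherwise, $c\in I$ and $(u,v,w)=\Gamma_c$. Note that $w>0$ as long as $u$ has stayed positive. We define three subsets of $I$:
\begin{itemize}
\item $c\in\Dd$ if $\Gamma_c$ enters $E^-$ and $y$ has exactly two zeros, both simple;
\item $c\in\Uu$ if $\Gamma_c$ enters $E^+$, or $y$ takes the signs $-,+,-$ at three increasing times;
\item $c\in\Pp$ if $\Gamma_c$ is a single pulse.
\end{itemize}
They are pairwise disjoint. By continuous dependence, $\Dd$ and $\Uu$ are open in $I$.

\subsection{The front}
While $u>0$ we use $\zeta=v/u$ and $\omega=w/u$, which satisfy
\begin{equation}\label{ric}
\zeta'=-\zeta^2+c\zeta-\frac{f(u)}u+\omega,\qquad\omega'=\delta-(\delta\gamma+\zeta)\omega .
\end{equation}
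Put $u_0=a+b/5\in[\frac15,\frac12]$ and $Z=\sqrt b/4$. By concavity,
\begin{equation}\label{phi}
f(u)/u\ge\phi:=0.1b+0.06b^2\qquad\text{on }[u_0,B].
\end{equation}

\begin{lem}\label{front}
There is a first time $\xi_a$ at which $v=0$ or $u=B$, and $A:=u(\xi_a)>u_0$. For $\xi<\xi_a$,
\begin{equation}\label{front1}
\zeta>\tfrac35-u\ \text{ if }u\le u_0,\qquad \zeta>Z\sqrt{1-u/A},\qquad \omega<2\delta/Z\le0.04\,b^{3/2}.
\end{equation}
The first zero of $y$ is simple and precedes $\xi_a$. At any other zero in $(-\infty,\xi_a]$ we have $y'>0$.
\end{lem}

\begin{proof}
As $c\ge0.6-1.2a$, we have
\begin{equation}\label{35}
(3/5)^2-(3/5)c-a<0 .
\end{equation}
So $\zeta(-\infty)=\nu_+>3/5$. If $\zeta=3/5-u$ at a point with $u\le u_0=0.2+0.6a$, then
\[
(\zeta+u)'\ge0.28a+0.2(1+a)u-u^2\ge0.28a-0.4au>0 .
\]
This proves the first inequality. It gives $\zeta>0.1+0.3b>Z$ for $u\le u_0$.

For the moment let $\xi_a$ be the first time at which $v=0$, $u=B$ or $\omega=2\delta/Z$. It is finite by \eqref{nolimit}. Put $G=\zeta^2-Z^2(1-u/A)$. If $G\le0$ at a point before $\xi_a$, then $u>u_0$ there, and
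\[
\frac{G'}{2\zeta}\le-\frac32\zeta^2+c\zeta+\frac{Z^2}2+\omega-\phi\le\frac{b^2}{12}+\frac b{32}+0.04b-\phi<0 .
\]
Then $G$ decreases up to $\xi_a$, which contradicts $G(\xi_a)\ge0$. So $G>0$. Now $dw/du\le\delta/\zeta$ gives
\[
w<\frac{2\delta A}Z\big(1-\sqrt{1-u/A}\big)\le\frac{2\delta u}Z
\]
up to and including $\xi_a$. So the third alternative does not occur, and \eqref{front1} holds.

We have $y>0$ near $-\infty$ and $y<0$ when $u=u_0$. At a zero of $y$ in $(-\infty,\xi_a]$ we have $0\le v\le\delta/2$. If $u\le u_0$ there, then $u\le5\delta\le0.016$. So $v'/u\ge0.58c+a-1.5u>0$ and $y'=-v'-\delta\gamma v<0$. There is thus only one such zero. If $u\ge u_0$, then
\begin{equation}\label{gap}
f(u)-w\ge0.06\,bu>\delta,
\end{equation}
and $y'>0$ by \eqref{Pid}.
\end{proof}

\begin{lem}\label{low}
If $v(\xi_a)=0$, then $c\in\Dd$.
\end{lem}

\begin{proof}
Write $v_+(u),w_+(u)$ for $v,w$ on the ascent, and $v_-(u),w_-(u)$ for $-v,w$ on the descent that follows. Put $\underline v=Zu\sqrt{1-u/A}$. By \eqref{gap}, $-v'(\xi_a)>Z^2A/2$, so $v_->\underline v$ just below $A$. As long as $v_-\ge\underline v$, we have $w_--w_+\le(4\delta A/Z)\sqrt{1-u/A}$ and
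\begin{align*}
\frac{v_-^2-v_+^2}2&=\int_u^A\big(c(v_++v_-)-(w_--w_+)\big)\,ds\\
&\ge2\int_u^A\sqrt{1-s/A}\,\Big(cZs-\frac{2\delta A}Z\Big)\,ds .
\end{align*}
At $u=0$ the last expression equals $\frac{8A^2}{15Z}(cZ^2-5\delta)\ge\frac2{75}A^2b^{3/2}$. Its integrand changes sign once, from negative to positive. So the expression is positive for all $u\in[0,A)$, and $v_->v_+>\underline v$ persists. The descent reaches $u=0$ with
\[
-v\ge0.23\,Ab^{3/4},\qquad w\le\bar w:=0.08\,Ab^{3/2}.
\]

At that moment $\Theta=-\frac35v-au-\bar w$ is positive. While $u,v\le0$ we have $w\le\bar w$ and $f(u)\ge-au$, so \eqref{35} gives $\Theta'\ge\frac35\Theta$. At a first zero of $v$ we would have $v'\le-\Theta<0$, which is impossible. Hence $v<0$, $u\to-\infty$, and the orbit enters $E^-$. Here $y>0$ once $u\le0$. By Lemmas~\ref{front} and~\ref{zeros}, $y'>0$ at every zero after the first. So $c\in\Dd$.
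\end{proof}

\begin{lem}\label{slide}
If $v(\xi_a)>0$, then for $\xi<\xi_a$
\begin{equation}\label{front2}
v\ge h(u):=\frac{u(B-u)}{\sqrt2},\qquad w\le\sqrt2\,\delta\ln\frac B{B-u}.
\end{equation}
\end{lem}

\begin{proof}
The second inequality follows from the first, which says that $\Xi:=u+\sqrt2\zeta\ge B$. By \eqref{ric},
\[
\Xi'=\sqrt2\,(\omega-r_0-r_1u),\qquad r_0=\frac{\Xi^2}2-\frac{c\,\Xi}{\sqrt2}-a,\qquad r_1=1+a+\frac c{\sqrt2}-\frac{3\Xi}2 .
\]
Here $r_0+r_1\Xi=f(\Xi)/\Xi$. For $\frac35\le\Xi\le B$ we have $-r_0\ge a(1-\Xi)+0.024\,b\,\Xi>0.014b$. Taking $\Xi=B$ shows that $\Xi(-\infty)=\sqrt2\nu_+>B$. Also $\Xi(\xi_a)>B$.

Suppose that $\Xi$ has an interior minimum below $B$. There $\Xi'=0$ and $\Xi''\ge0$, that is,
\[
\omega=r_0+r_1u,\qquad r_1u\zeta\le\omega'\le\delta .
\]
If $u\le u_0$, then $\Xi>3/5$ and $\zeta>0.4b$. So $r_1u\zeta>-r_0\zeta>0.0056b^2>\delta$, a contradiction. If $u>u_0$, then $\omega=f(\Xi)/\Xi-\sqrt2r_1\zeta\ge\phi-5\sqrt2\,\delta>0.1b$. This contradicts \eqref{front1}.
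\end{proof}

\begin{lem}\label{ends}
We have $3b/5\in\Dd$. For every $c\ge b/\sqrt2$ the orbit $\Gamma_c$ enters $E^+$.
\end{lem}

\begin{proof}
The Nagumo front $h_0(u)=u(1-u)/\sqrt2$ satisfies $h_0h_0'=bh_0/\sqrt2-f$. Put $s=b/2-c/\sqrt2$. This is the value of $\nu^2-c\nu-a$ at $\nu=1/\sqrt2$.

If $c\ge b/\sqrt2$, then $s\le0$ and $\nu_+>1/\sqrt2$. At a point with $v=h_0(u)$ and $0<u<1$ we would have $(v-h_0)'\ge w>0$. So $v>h_0(u)$ until $u=1$, which is reached by \eqref{nolimit}. Then the orbit enters $E^+$.

Let $c=3b/5$, so that $s>0.0757b$. Since $s/\sqrt2>\delta$, we have $\nu_+<1/\sqrt2$. Suppose that $v(\xi_a)>0$. The function $e(u)=(h_0^2-v^2)/2$ is positive for small $u$, and by \eqref{front2}
\[
\frac{de}{du}\ge c(h_0-v)+g(u),\qquad g(u)=su(1-u)-\sqrt2\,\delta\ln\frac B{B-u}.
\]
By \eqref{delta},
\begin{align*}
\int_0^Bg-\frac{h_0(B)^2}2&=B^2\Big(s\Big(\frac16+\frac b{15}\Big)-\frac{\sqrt2\,\delta}B-\frac{b^2}{100}\Big)\\
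&\ge bB^2(0.0055-0.005b)>0 .
\end{align*}
As $g$ is concave and $g(0)=0$, it follows that $\int_0^ug>0$ for all $u\in(0,B]$. Thus $e$ stays positive and $e(B)\ge\int_0^Bg>h_0(B)^2/2$, which is absurd. So $v(\xi_a)=0$ and Lemma~\ref{low} applies.
\end{proof}

\subsection{The back}
Put $w_0=0.09b+0.013b^2$. We will need
\begin{equation}\label{fB}
f(B)=0.1b+0.04b^2-0.012b^3\le0.128b .
\end{equation}

\begin{lem}\label{back}
Suppose that $v(\xi_a)>0$ and that $\Gamma_c$ does not enter $E^+$. Then $u$ rises to a maximum below $1$ and falls to $B'$ with $v<0$. Let $\xi_b$ be the time at which it falls through $B$.
\begin{itemize}
\item[(i)] At some time during the fall from $B$ to $B'$ we have $y>0$. Before that time $y$ has exactly two zeros, both simple.
\item[(ii)] If $w(\xi_b)\le w_0$, then $c\in\Dd$.
\end{itemize}
\end{lem}

\begin{proof}
The orbit would enter $E^+$ if it reached $u=1$, or a point with $u>B'$, $v=0$ and $v'\ge0$. With \eqref{nolimit} this gives the description of $u$.

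(i) Suppose that $y\le0$ during the whole fall from $B$ to $B'$. Then $-\delta\le v<0$ and $-\delta\le y\le0$. The fall takes longer than $10$ units of time, and $y''-cy'\le-\delta/2$ by \eqref{My} and \eqref{Ppos}. Multiply by $\varphi=\sin^2(\pi(\xi-\xi_b)/10)$ and integrate over $[\xi_b,\xi_b+10]$. We get
\[
-\tfrac52\delta\ge\int_{\xi_b}^{\xi_b+10} y\,(\varphi''+c\varphi')\ge-\delta\int_{\xi_b}^{\xi_b+10}(\varphi''+c\varphi')_+\ge-\delta\Big(\frac\pi5+c\Big),
\]
which is false. The count of zeros follows from Lemmas~\ref{front} and~\ref{zeros}.

(ii) We compare the descent with $h_1(u)=(B-u)(u+2b/5)/\sqrt2$ for $-2b/5\le u\le B$. Put $z=B-u\le1.2$. Direct expansion gives
\[
f+ch_1+h_1h_1'=f(B)+\frac{bB}{10}z+\Big(c-\frac{2\sqrt2}5b\Big)h_1\ge f(B)+0.08bz .
\]
Therefore $e=(v^2-h_1^2)/2$ satisfies
\[
\frac{de}{dz}\ge c(|v|-h_1)+f(B)+0.08bz-w,\qquad e(0)>0 .
\]
Put $\eta=b/100$. As long as $e\ge\eta z$, we have $|v|\ge h_1$ and $|v|\ge\sqrt{2\eta z}$, so $w\le w_0+\delta\sqrt{2z/\eta}$. Then
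\begin{align*}
\frac{e(z)}z&\ge f(B)-w_0+0.04bz-\frac{2\delta}3\sqrt{2z/\eta}\\
&\ge f(B)-w_0-\frac{4\delta^2}{0.72\,\eta b}\ge\eta+0.015b^2-0.014b^2>\eta .
\end{align*}
So the descent reaches $u=-2b/5$. There $w\le w_0+\delta\sqrt{240/b}<0.2b\le f(-2b/5)$, and the orbit is in $E^-$. The zeros of $y$ are counted as in Lemma~\ref{low}.
\end{proof}

\subsection{Existence and shape of the pulse}
\begin{prop}\label{tri}
We have $I=\Dd\cup\Uu\cup\Pp$ and $\Pp\ne\emptyset$. If $c\in\Pp$, then $v(\xi_a)>0$ and $w(\xi_b)>w_0$.
\end{prop}

\begin{proof}
Let $c\notin\Dd\cup\Uu$. By Lemmas~\ref{low} and~\ref{back}, $v(\xi_a)>0$, $w(\xi_b)>w_0$, and $y$ has a simple second zero. As $c\notin\Uu$, we have $y\ge0$ after that zero. As $c\notin\Dd$, Lemma~\ref{lyap} shows that $c\in\Pp$. By Lemma~\ref{ends} the disjoint open sets $\Dd$ and $\Uu$ are nonempty, so they cannot cover $I$.
\end{proof}

\begin{rem}\label{rem:single}
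Consider a pulse with $c\in I$ and $u\le1$. By the proof of Lemma~\ref{zeros}, each component of $\{y<0\}$ meets the set $\{v>0,\ f'(u)>0\}$. If this set is an interval, it lies in $(-\infty,\xi_a)$, and the pulse is single by Lemma~\ref{front}. This applies to the classical fast pulse for small $\epsilon$, which crosses the range $f'>0$ upwards only once.
\end{rem}

\begin{lem}\label{bounds}
Let $c\in\Pp$. Then $-\frac12\le u<1$, $|v|\le1$ and $|w'|\le\frac32\delta$ on $\rr$, and $v<0.55$ on $(-\infty,\xi_a]$. Moreover $\ell:=\xi_b-\xi_a\ge0.069\,b/\delta$.
\end{lem}

\begin{proof}
Suppose that $u$ reaches $1$. The pulse avoids $E^+$, so $w<0$ at the first such time. Hence $u$ has vanished earlier, after the second zero of $y$, and has then climbed with $v<\delta/2$. So it has stayed in $[u_*-0.05,u_*+0.05]$ for an interval of length at least $60$. There $f'(u)-c^2/4>0.2$, and $\tilde y=e^{-c\xi/2}y$ is a positive solution of $\tilde y''+0.2\tilde y<0$. This contradicts Sturm's theorem. Thus $u<1$, and $w'\le\delta$ wherever $w\ge0$.

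Next suppose that $w$ first reaches $1/4$ at time $T$. Then $u(T)>0$ and $T>\xi_a$. Also $v(T)\le\delta/2$: either $y(T)\ge0$, or $u(T)>B'$ and we use that the pulse avoids $E^+$. Put $\hat u(t)=u(T-t)$. For $0\le t\le16$, as long as $\hat u\ge-0.1$,
\[
\hat u''+c\hat u'\ge\tfrac14-16\delta-\tfrac4{27}>0.05 .
\]
Since $c\le1/\sqrt2$, we get $\hat u'\ge-\delta/2+0.05\sqrt2\,(1-e^{-t/\sqrt2})$. So $\hat u$ stays above $-0.1$, and $\hat u(16)\ge-8\delta+0.05\sqrt2\,(16-\sqrt2)>1$. This is impossible, so $w<1/4$.

At a negative minimum of $u$ we have $u^2\le f(u)\le w$, so $u\ge-1/2$. As $\gamma w$ is an average of past values of $u$, it follows that $|w'|\le\frac32\delta$.

Now integrate $(v^2/2)'=cv^2+(w-f(u))v$ up to the next zero of $v$, or to $+\infty$. On the first ascent this gives $v^2/2\le4/27$. On any descent it gives $v^2/2\le\int_{-1/2}^1(\frac14-f)_+\le\frac13$. On later ascents $y\ge0$, so $v\le\delta$.

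Finally, by \eqref{front1} and $\sqrt b\le(1+b)/2$,
\[
\delta\ell\ge w_0-0.04\,b^{3/2}B\ge b\,(0.07-0.003b+0.004b^2)\ge0.069b .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{main2}}
By Lemma~\ref{ends} a single pulse with $c\ge3b/5$ has $c\in\Pp$. We verify \eqref{Q} for it. Write
\[
H[p]=\int\rho\left(p'^2-f'(u)p^2\right),\qquad N=\int\rho v^2,\qquad\sigma=\frac\alpha{15},
\]
and put $\rho_a=\rho(\xi_a)$, $\rho_b=\rho(\xi_b)$.

\begin{lem}\label{weights}
We have $J\le8.5\,\delta N$ and $\rho_b\le\alpha N/5700$.
\end{lem}

\begin{proof}
Squaring $\delta u=w'+\delta\gamma w$ and integrating gives $\int\rho w'^2\le\delta^2\int\rho u^2$. So by \eqref{J} and $|u|\le1$,
\[
J\le\delta\Big(1+\frac{2\delta}c\Big)\frac c2\int\rho u^2,\qquad \frac c2\int\rho u^2\le\int_{-\infty}^{\xi_a}\rho uv+\frac{1-B^2}2\rho_a .
\]
On $(-\infty,\xi_a]$ regard $\rho$ as a decreasing function of $u$. Its mean with respect to $h(u)\,du$ is
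\[
\bar\rho=\frac{6\sqrt2}{B^3}\int_0^B\rho h\,du\le\frac{6\sqrt2}{B^3}N,
\]
where we used \eqref{front2}. Clearly $\rho_a\le\bar\rho$. As $u/h(u)$ increases, Chebyshev's integral inequality gives $\int_0^B\rho u\,du\le\bar\rho B^2/2$. Hence $\frac c2\int\rho u^2\le\bar\rho/2\le8.3N$. Since $2\delta/c\le1/75$, the first bound follows.

For $\xi<\xi_a$ we have $\xi_b-\xi\ge(w_0-w(\xi))/\delta$. By \eqref{front2} and $\sqrt2c\le b$, this gives $\rho\ge\rho_be^{cw_0/\delta}(1-u/B)^b$. Therefore
\[
N\ge\int_0^B\rho h\,du\ge\frac{\rho_b\,e^{cw_0/\delta}B^3}{\sqrt2\,(2+b)(3+b)} .
\]
By \eqref{delta}, $cw_0/\delta\ge10.8/\alpha+1.56b$. Also $(1+\frac b2)(1+\frac b3)B^{-3}\le e^{1.51b}$. So $N\ge\rho_be^{10.8/\alpha}/(6\sqrt2)\ge5700\rho_b/\alpha$.
\end{proof}

\begin{prop}\label{hardy}
There are a point $\xi_0<\xi_a$ and functions $V>0$ and $R\ge0$ such that
\[
H[q]\ge\int\rho Vq^2\ \text{ whenever }q(\xi_0)=0,\qquad \frac1V\le\frac1\sigma+R,\qquad\int\rho R\le\frac N{120\,\delta}.
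\]
\end{prop}

\begin{proof}
We construct a supersolution of $M$ on each side of $\xi_a$, and then join the two.

\emph{Step 1: the front.} Let $\bar u=Bx$, where $x=(1+e^{-B(\xi-\xi_0)/\sqrt2})^{-1}$. It solves $\bar u'=h(\bar u)$. Choose $\xi_0$ so that $\bar u=u_*$ at the time $\xi_*$ at which $u$ first equals $u_*$. Since $u_*/B\ge5/12$, we have $\xi_0-\xi_*<0.6$. On the other hand $\xi_a-\xi_*\ge(B-u_*)/0.55>0.8$. So $\xi_0<\xi_a$.

By \eqref{front2}, $u\le\bar u\le u_*$ before $\xi_*$, and $u\ge\bar u\ge u_*$ on $[\xi_*,\xi_a]$. Hence $f'(u)\le f'(\bar u)$ on $(-\infty,\xi_a]$.

Let $\tilde\psi=|x-\frac12|\sqrt{x(1-x)}$ up to its maximum at $x_1=(2+\sqrt2)/4$, and continue it as a constant for $x\ge x_1$. Put $\psi=e^{c\xi/2}\tilde\psi$. For $x<x_1$, $x\ne\frac12$, we have $\tilde\psi''/\tilde\psi=B^2/8-3\bar u(B-\bar u)$, so
\[
\frac{M\psi}\psi\ge\frac{c^2}4+a-\frac{B^2}8+\frac25b\bar u\ge0.01+0.56a+0.34a^2\ge\frac{2a}3\ge\sigma .
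\]
For $x>x_1$ we have $\bar u-u_*\ge0.349$, so $M\psi/\psi\ge c^2/4-f'(\bar u)\ge0.11>\sigma$. We set $V=\sigma$ and $R=0$ on $(-\infty,\xi_a)$. Note that $\psi'(\xi_a)>0$.

\emph{Step 2: the plateau, the back and the tail.} Put $k=0.3$ and $k_1=k+c$. By \eqref{m0},
\begin{equation}\label{kk}
m_0-kk_1\ge0.41-0.313b-0.08b^2\ge\sigma .
\end{equation}
For the last inequality, the middle expression is decreasing and concave in $b$, and $\sigma=\min\{\frac1{15},\frac{1-b}3\}$. So it suffices to check $b=0.8$ and $b=1$.

With $\tau=\xi_b-\xi$, define
\[
\chi=\frac\delta{4(k+k_1)}\Big(\frac{e^{k\tau}-1}k-\frac{1-e^{-k_1\tau}}{k_1}\Big)\quad\text{on }[\xi_a,\xi_b],\qquad\chi=0\quad\text{after }\xi_b .
\]
This function is nonnegative and $C^1$. On $[\xi_a,\xi_b]$ it solves $-\chi''+c\chi'+kk_1\chi=-\delta/4$. Put $y_1=y+\chi$. By \eqref{My}, \eqref{Ppos} and \eqref{kk},
\begin{equation}\label{My1}
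My_1\ge\sigma\chi+\frac\delta4\ \text{ on }(\xi_a,\xi_b),\qquad My_1\ge\delta\theta a\ge\frac{\alpha\delta}{22}\ \text{ on }(\xi_b,\infty).
\end{equation}

Let $n=b/\delta\ge250$. Then $k\ell\ge0.0207n$, so
\[
-\chi'(\xi_a)\ge b\,\frac{e^{0.0207n}-1}{5.24\,n}\ge0.13b>f(B)\ge y'(\xi_a).
\]
Thus $y_1'(\xi_a)<0$. Let $\xi'\ge\xi_b$ be a time with $y>0$ given by Lemma~\ref{back}(i). On $[\xi_a,\xi']$ we have $f'(u)<0$ and \eqref{My1}. So $y_1$ has no nonpositive minimum in the interior, and it has none at either end. Hence $y_1>0$ on $[\xi_a,\xi']$, and by Lemma~\ref{lyap} on all of $[\xi_a,\infty)$. We set $V=My_1/y_1$ there.

On $[\xi_a,\xi_b]$ we have $M(-v)=w'\le\delta\le M(\delta/m_0+e^{-k_1\tau})$. Since $v(\xi_a)>0$ and $v(\xi_b)\ge-1$, the maximum principle gives $-v\le\delta/m_0+e^{-k_1\tau}$. So $y\le3.7\delta+e^{-k_1\tau}$. As $4\times3.7\le1/\sigma$, \eqref{My1} shows that $1/V\le1/\sigma+R$ with
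\[
R=\frac{4e^{-k_1\tau}}\delta\ \text{ on }(\xi_a,\xi_b),\qquad R=\frac{22\,y}{\alpha\delta}\ \text{ on }(\xi_b,\infty).
\]
Integrating by parts and using $u\ge-1/2$, we find
\[
\int_{\xi_b}^\infty\rho y\le\frac{\delta\rho_b}c-\int_{\xi_b}^\infty\rho u'\le\rho_b\Big(\frac\delta c+B+\frac12\Big)\le\frac32\rho_b .
\]
Therefore, by Lemma~\ref{weights},
\[
\int\rho R\le\frac{\rho_b}\delta\Big(\frac4k+\frac{33}\alpha\Big)\le\frac{47\rho_b}{\alpha\delta}\le\frac N{120\,\delta}.
\]

\emph{Step 3: joining.} Let $z=\psi'/\psi$ for $\xi<\xi_a$, $\xi\ne\xi_0$, and $z=y_1'/y_1$ for $\xi>\xi_a$. Then $z'+z^2-cz+f'(u)\le-V$, which gives
\[
\rho\left(q'^2-f'(u)q^2\right)\ge\rho(q'-zq)^2+\rho Vq^2+(\rho zq^2)' .
\]
Let $q$ have compact support in $\rr\setminus\{\xi_0\}$. The last term, integrated on both sides of $\xi_a$, contributes $\rho_aq(\xi_a)^2\big(z(\xi_a-)-z(\xi_a+)\big)\ge0$. So $H[q]\ge\int\rho Vq^2$. The general case follows by density and Fatou's lemma.
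\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Put $m=\max\{J/N,\delta\}$ and $g=2mv-w'$. By Lemma~\ref{weights}, $\delta\le m\le8.5\delta\le0.043b^2$. Since $\kappa\ge0.18b^2$, we have $\kappa^2\ge2m^2$, and so $\kappa^2/J\ge2m/N$.

As $v(\xi_0)>0$, any admissible $p$ can be written as $p=tv+q$ with $t\in\rr$ and $q(\xi_0)=0$. From $Mv=-w'$ we get $H[p]=-t^2J-2t\int\rho w'q+H[q]$. Also
\[
\frac{\kappa^2}J\Big(\int\rho pv\Big)^2\ge\frac{2m}N\Big(tN+\int\rho qv\Big)^2\ge2mNt^2+4mt\int\rho qv .
\]
Adding these and using Proposition~\ref{hardy},
\begin{equation}\label{final}
Q[p]\ge t^2\Big(mN-\int\frac{\rho g^2}V\Big)+\int\rho V\Big(q+\frac{tg}V\Big)^2 .
\end{equation}

It remains to bound $\int\rho g^2/V$. By \eqref{J}, $\epsilon/\kappa\le2\delta/c$ and \eqref{delta},
\[
\int\rho g^2=4m(mN-J)+\frac\epsilon\kappa J\le\max\Big\{4\delta,\frac{2\delta}c\Big\}mN\le\frac\alpha{50}\,mN .
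\]
Here we used that $m=\delta$ whenever $mN\ne J$. By Lemma~\ref{bounds}, $g^2\le(2m+\frac32\delta)^2\le41m\delta$. Hence
\[
\int\frac{\rho g^2}V\le\frac1\sigma\int\rho g^2+41m\delta\int\rho R\le\Big(\frac3{10}+\frac{41}{120}\Big)mN<mN .
\]
By \eqref{final}, $Q[p]>0$ unless $t=0$ and $q=0$. Theorem~\ref{main3} now applies.
\end{proof}

\subsection{Proof of Theorem~\ref{main1}}
By Lemma~\ref{ends} and Proposition~\ref{tri}, we only have to show that $\Pp$ contains at most one point. Let $c_*\in\Pp$. We have just verified \eqref{Q} for this pulse, so Lemma~\ref{trans} applies.

For $c$ close to $c_*$, the orbit $\Gamma_c$ follows the pulse into a small neighborhood of the origin in which $y>0$. Up to then $y$ has exactly two zeros, both simple. If $c<c_*$, the orbit leaves the neighborhood along the negative branch of the unstable manifold. It enters $E^-$ with no further zero of $y$, so $c\in\Dd$. If $c>c_*$, it leaves along the positive branch and follows the upstroke again. Then $y$ becomes negative once more, so $c\in\Uu$.

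Thus each point of the compact set $\Pp$ is isolated, with $\Dd$ immediately to its left and $\Uu$ immediately to its right. The open interval between two consecutive points of $\Pp$ would be covered by the disjoint open sets $\Dd$ and $\Uu$, and would meet both. This is impossible. \qed

\section{Concluding remarks}
In the region \eqref{H} the fast single pulse exists, is unique and is stable, from the singular limit up to an explicit value of $\epsilon$. We do not expect the constant $0.003$ to be sharp, since it was chosen to keep the estimates of Section~\ref{sec:proofs} elementary. Theorem~\ref{main3}, the identity \eqref{My} and Lemma~\ref{lyap} hold for all $\epsilon$, so they could be combined with validated enclosures of the profile in an attempt to cover a wider range. The following questions are not settled here:
\begin{itemize}
\item stability of the periodic waves of \cite{CZ} in their explicit range, for which the weight $e^{-c\xi}$ changes the spectrum;
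\item explicit ranges for $\gamma>1$, such as the values used in \cite{AK,Matsue};
\item stability of the fast pulse all the way to the fold at which it meets the slow pulse.
\end{itemize}

\end{document}
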